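# Wavy film flows near the instability threshold: The sharp surface-tension condition for all-time boundedness of the film-thickness equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-dimensional waves on an inclined liquid film are considered just above the instability threshold. Frenkel and Indireshkumar concluded that a single evolution equation can hold there for all time only if the Weber number $W$ is large enough to make a nonlinear destabilizing term negligible; their condition is $W\gg\max(R,R^3)$, where $R$ is the Reynolds number. We retain that term. We prove that periodic solutions with arbitrary initial shape stay bounded for all time, uniformly as the threshold is approached, if and only if
$$W\ge W_c=\frac{321}{2800}R+\frac{16}{1126125}R^3 .$$
For $W>W_c$ we obtain an optimal saturation bound and an explicit bound on the mean-square amplitude, both independent of the size of the domain.

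## I. INTRODUCTION

Since the work of Benney [1], long waves on falling films have been described by evolution equations (EEs) for the thickness. Such an equation is derived by assuming certain orders of magnitude for the amplitude and the lengthscale. It can be valid for all time only if its own solutions preserve those orders.

Frenkel and Indireshkumar [2] (FI) examined this requirement for inclined films. They obtained a dispersive Kuramoto–Sivashinsky equation with the condition $W\gg\max(R,R^3)$, whose cubic part they suggested could be somewhat relaxed. They argued that every all-time-valid EE is a truncation of theirs. At weaker surface tension a destabilizing term $D(\eta\eta_z)_z$ enters, and their simulations with $D=1120/2581$ showed blow-up.

Equations with this term also arise in Marangoni convection [3]. Their solitary and periodic waves have been studied asymptotically and numerically [4–6], extending the energy-balance argument used for $D=0$ in Ref. [7]. For one Korteweg–de Vries (KdV) soliton, that balance predicts saturation when $D<5/12$, and we claim no novelty for this single-pulse criterion. It says nothing, however, about interacting pulses, radiation, or spanwise modulation.

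The rigorous large-data bounds known to us concern $D=0$. Pinto [8] treated a nondispersive two-dimensional equation. Kostianko, Titi, and Zelik [9] obtained a one-dimensional bound of the correct order at strong dispersion, on a fixed period and with an unspecified constant. For $D\neq0$, Cortez and Jarrín [10] prove local well-posedness on the line and leave global existence open.

Two questions thus arise. (i) Exactly how much surface tension keeps general solutions bounded? (ii) How large can the waves then become? We answer both in the near-critical limit.

In section II we formulate the problem. In section III we derive a sharp inequality for the lowest eigenvalue of the associated Schrödinger operator. Section IV uses it to prove all-time boundedness for $D\le5/12$, that is, for $W\ge W_c$, and to bound the saturated waves. Section V shows that neither the threshold nor the saturation level can be improved. Section VI is a summary, and technical estimates are given in the Appendices.

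Our results are rigorous statements about the EE. Its relation to the Navier–Stokes problem is the formal one established by FI. (For rigorous reductions in the stable regime, see Ref. [11].)

## II. THE NEAR-CRITICAL EVOLUTION PROBLEM

Lengths are measured in units of the mean thickness $\bar h_0$, and velocities in units of the flat-film surface velocity. In standard notation,
$$R=\frac{\bar g\bar h_0^3\sin\theta}{2\bar\nu^2},\qquad W=\frac{\bar\sigma}{\bar\rho\bar g\bar h_0^2\sin\theta},\qquad \delta=\frac45R-\cot\theta ,$$
where $\theta$ is the inclination. The flat film is unstable for $\delta>0$. The coordinate $z$ is streamwise, in a frame moving with velocity 2, and $y$ is spanwise.

Let $\delta\to0^+$ with $R$ and $W$ fixed. The thickness deviation $\eta$ is then of order $\delta$, and the streamwise and spanwise scales are $\delta^{-1/2}$ and $\delta^{-1}$. The two leading orders of the expansion in section V of FI give
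$$\eta_t+4\eta\eta_z+2\eta_{zzz}+\tfrac23\delta\eta_{zz}-\tfrac23\cot\theta\,\eta_{yy}+\tfrac85R(\eta\eta_z)_z+B\eta_{zzzz}=0,\tag{1}$$
$$B=\frac23W+\frac{2581}{1400}R-\frac{32}{3378375}R^3 .$$
We assume $B>0$, so that short waves are damped.

Put $L^2=3B/(2\delta)$ and $\eta=u/(2L^2)$. Measure $y,z$ in units of $L$ and $t$ in units of $L^3/2$. Then
$$u_t+uu_z+u_{zzz}-\kappa u_{yy}+\varepsilon\left[u_{zz}+u_{zzzz}+D(uu_z)_z\right]=0,\tag{2}$$
with
$$\varepsilon=\sqrt{B\delta/6},\qquad \kappa=\tfrac13L\cot\theta,\qquad D=\frac{4R}{5B}.$$
The near-critical limit is $\varepsilon\to0$ at fixed $D$. The number $W_c$ of the abstract satisfies
$$5-12D=\frac{10\,(W-W_c)}{3B}.\tag{3}$$

We consider Eq. (2) for any $D\ge0$ and $\kappa>0$. Solutions have period $\ell$ in $z$ and an arbitrary period in $y$. Integrals, averages $\langle\cdot\rangle$, and Sobolev norms $\|\cdot\|_j$ refer to one $z$-period at fixed $y$ and $t$, and $\|\cdot\|=\|\cdot\|_0$.

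*Data of size $M$* are smooth initial data with zero mean over the periodic cell and $\max_y\|u\|_1\le M$. The number $M$ need not be small. Unless stated otherwise, constants $C$ depend only on $D$, $\ell$, and $M$.

The average $\bar u=\langle u\rangle$ obeys $\bar u_t=\kappa\bar u_{yy}$. It therefore satisfies the maximum principle and tends to zero uniformly. With $q=(\bar u-u)/6$ and $a=1+D\bar u$, we have $\langle q\rangle=0$ and
$$q_t=K+\varepsilon F+\kappa q_{yy}-\bar uq_z,\tag{4}$$
$$K=6qq_z-q_{zzz},\qquad F=-(aq+q_{zz}-3Dq^2)_{zz}.$$

## III. EVOLUTION OF THE LOWEST EIGENVALUE

### A. Ground-state variables

Let $-\Lambda$ be the lowest periodic eigenvalue of $-\partial_z^2+q$. It is simple, so it depends smoothly on $q$, and it is conserved by the KdV flow $q_t=K$ [12]. For the soliton $u=12k^2\,\mathrm{sech}^2kz$ on the line, $\Lambda=k^2$. Thus $12\Lambda$ measures the height of the tallest soliton contained in a profile.

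Let $\varphi>0$ be the normalized eigenfunction, and define
$$\rho=\varphi^2,\qquad w=\varphi_z/\varphi,\qquad p=w_z,\qquad n=w^2-\Lambda,\qquad s=p-n .$$
Then $q=p+n$, which is the Miura transformation [13], and
$$\langle w\rangle=\langle n\rangle=0,\qquad \langle q^2\rangle=\langle p^2\rangle+\langle n^2\rangle.\tag{5}$$
The function $-s$ is the Darboux transform of $q$; it vanishes for a single soliton on the line.

Write $E[f]=\int\rho f\,dz$. Since $\rho_z=2w\rho$, every periodic $C^1$ function satisfies
$$E[f_z+2wf]=0.\tag{6}$$
We abbreviate
$$P=E[p^2],\quad J=E[w^2p^2],\quad S=E[s^2],\quad X=E[s_z^2],\quad I=E[p^3]+6J.$$

Let dots denote derivatives along the line $q+hf$, where $\langle f\rangle=0$. Differentiating $q=w_z+w^2-\Lambda$ gives
$$\dot w_z+2w\dot w=f+\dot\Lambda,\qquad \ddot w_z+2w\ddot w=\ddot\Lambda-2\dot w^2,\qquad \langle\dot w\rangle=\langle\ddot w\rangle=0.\tag{7}$$
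These equations determine the variations uniquely. By (6), the differentials of $\Lambda$ are
$$d\Lambda[f]=-E[f],\qquad d^2\Lambda[f,f]=2E[\dot w^2].\tag{8}$$

### B. The dissipative terms

Note that $q_z=p_z+2wp$ and $s_z=p_z-2wp$. Applying (6) to $wp$, $w^3p$, and $wp^2$, we find
$$E[wq_z]=-P,\qquad E[w^3q_z]=-3J,\qquad E[wpp_z]=2J-\tfrac12I.\tag{9}$$
Hence $E[p_z^2]=X+4J-2I$. Since $\rho_{zzz}=(2p_z+12wp+8w^3)\rho$, integration by parts yields
$$\begin{aligned}
E[q_{zz}]&=-2E[wq_z]=2P,\\
E[q_{zzzz}]&=-2E[p_z^2]-16E[wpp_z]=-2X-40J+12I,\\
E[(q^2)_{zz}]&=-4E[wqq_z]=2I-4J-4\Lambda P .
\end{aligned}$$
Therefore
$$d\Lambda[F]=(2a+12D\Lambda)P-2X-(40-12D)J+(12-6D)I.\tag{10}$$
We shall estimate this expression after removing two terms that are exact time derivatives along the KdV flow.

### C. Two identities of the KdV flow

In this subsection $q_t=K$. Then
$$\Lambda_t=0,\qquad w_t=6np-p_{zz},\qquad \rho_t=-(V\rho)_z,\qquad V=2s+4\Lambda .$$
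The first two relations follow from (7) and Miura's identity $(\partial_z+2w)(6np-p_{zz})=K$. For the third, the function $-(V\rho)_z/\rho=4w^3-12\Lambda w-2p_z$ has $z$-derivative $2w_t$ and zero weighted mean, and these two properties characterize $\rho_t/\rho$. Consequently,
$$\frac{d}{dt}E[f]=E[f_t+Vf_z].$$

Direct substitution gives $w_t+Vp=-(\rho s_z)_z/\rho$. Together with (9), this yields the first identity:
$$\frac{d}{dt}E[w^3]=6E[wps_z]=-3I.\tag{11}$$

Next let $\Psi$ be the zero-mean periodic primitive of $n$. We have $n_t=(3n^2+p^2-2wp_z)_z$, and by (5) the mean of the expression in parentheses is $3\langle q^2\rangle$. Thus
$$\frac{d}{dt}E[\Psi]=E[3n^2+p^2-2wp_z+Vn]-3\langle q^2\rangle .$$
By (9), the weighted average on the right is $3P+E[n^2+4\Lambda n+2(wn)_z]$. Applying (6) to $wn$, we obtain the second identity:
$$\frac{d}{dt}E[\Psi]=3\left(P-E[n^2]-\langle q^2\rangle\right).\tag{12}$$
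(Pairing one conserved density with the primitive of another is the device familiar from compensated compactness [14].)

### D. The basic inequality

We now show that, for every profile,
$$\Delta\equiv7X+140J-20\Lambda P-18I-8\Lambda\left(P-E[n^2]\right)-2\Lambda S\ \ge\ 0.\tag{13}$$
The multipliers 18 and 8 are chosen to cancel the terms linear in $s$. Indeed, expanding $s=p-n$ gives the pointwise identity
$$(4\Lambda-2w^2-9p)s^2=16w^2p^2-14\Lambda p^2-9p^3+4\Lambda n^2-\left[(wn^2)_z+2w^2n^2\right].$$
The bracket has zero weighted mean by (6), so
$$\Delta=7X+E\left[(6\Lambda-4w^2-18p)s^2\right].$$

Let $p_+=\max(p,0)$. Applying (6) to the $C^1$ function $7ws^2+21wp_+^2$ gives
$$7E[ps^2+2wss_z+2w^2s^2]+21E[p_+^3+2wp_+s_z+6w^2p_+^2]=0 .$$
Adding this to $\Delta$ and completing the square, we get
$$\Delta=E\left[7(s_z+ws+3wp_+)^2+\Pi\right],$$
$$\Pi=(6\Lambda+3w^2-11p)s^2-42w^2p_+s+63w^2p_+^2+21p_+^3 .$$

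Where $p\le0$, we have $\Pi\ge0$ because $\Lambda=\langle w^2\rangle\ge0$. Where $p>0$, substituting $s=p-n$ and $\Lambda=w^2-n$ gives
$$\Pi=w^2\left[(3n+4p)^2+14p^2\right]+\left[10p^3+16np^2+n^2p-6n^3\right].$$
If $n\ge0$, then $w^2\ge n$, so the first term is at least $9n^3$ and $\Pi\ge0$. If $n<0$, the second bracket equals
$$(p+n)^2(10p-3n)-n(p^2+3np+3n^2)\ge0 .$$
This proves (13).

Now let $0\le D\le5/12$, and set
$$b=\frac{40-12D}{7}\in\left[5,\frac{40}{7}\right],\qquad \gamma=b-12D=\frac87(5-12D)\ge0,$$
$$G=\left(4-2D-\frac{3b}{10}\right)E[w^3]+\frac{2b}{15}\Lambda E[\Psi].$$
Add $b\Delta/20$ to the right side of (10), and add $dG[K]$ to both sides. By (11) and (12), the terms with $I$ and with $P-E[n^2]$ cancel. The coefficient of $X$ becomes $7b/20-2\le0$. Using $b\ge5$, we arrive at
$$d\Lambda[F]+dG[K]\ \le\ \Gamma\equiv(2a-\gamma\Lambda)P-\tfrac12\Lambda S-2\Lambda\langle q^2\rangle .\tag{14}$$
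No closeness to a soliton has been assumed.

## IV. ALL-TIME BOUNDS

### A. The corrected eigenvalue

As in the classical averaging method [15], we work with $\Phi=\Lambda+\varepsilon G$. This functional is invariant under shifts in $z$, so the last term of (4) does not contribute to its evolution. The chain rule gives
$$\Phi_t-\kappa\Phi_{yy}=\varepsilon\left(d\Lambda[F]+dG[K]\right)+\varepsilon^2dG[F]-\kappa\,d^2\Phi[q_y,q_y].$$

Appendix B shows that, on any set where $\|q\|_1$ and $a$ are bounded,
$$|G|+|dG[F]|\le C,\qquad |d^2G[f,f]|\le C\,d^2\Lambda[f,f].\tag{15}$$
By (8), $d^2\Phi\ge0$ on such a set when $\varepsilon$ is small. Hence, for every $\kappa$,
$$\Phi_t-\kappa\Phi_{yy}\le\varepsilon\Gamma+C\varepsilon^2,\qquad |\Phi-\Lambda|\le C\varepsilon .\tag{16}$$

### B. Boundedness for $D\le5/12$

Two estimates are needed. First, (6) applied to $w^3$ gives
$$E[(s-\Lambda)^2]=E[(p-w^2)^2]=P+\tfrac73E[w^4],$$
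so $P\le2S+2\Lambda^2$.

Second, by (5), within one period $|w|$ passes from 0 to $\sqrt\Lambda$ and back. Therefore
$$\langle q^2\rangle\ge\frac2\ell\int|w^2-\Lambda|\,|w_z|\,dz\ge\frac{8\Lambda^{3/2}}{3\ell}.$$

Let $\bar a\ge1$ bound $|a|$ for all data of size $M$. Choose $\Lambda_0\ge\max(8\bar a,\bar a^2\ell^2)$ so large that it also bounds the initial values of $\Lambda$. For $\Lambda\ge\Lambda_0$, the two estimates give
$$\Gamma\le4\bar a\Lambda^2-\frac{16\Lambda^{5/2}}{3\ell}\le-1.\tag{17}$$

Consider an interval $[0,t_1]$ on which $\Lambda\le\Lambda_0+3$ for all $y$. By Appendix A, $\|q\|_1\le C$ there, independently of $t_1$, $\varepsilon$, and $\kappa$. So (16) holds, and we take $\varepsilon$ small enough that $C\varepsilon\le1/2$ in it.

Wherever $\Phi\ge\Lambda_0+1$, inequalities (16) and (17) give $\Phi_t-\kappa\Phi_{yy}<0$. Initially $\Phi<\Lambda_0+1$, and the maximum principle preserves this bound. Thus $\Lambda\le\Lambda_0+3/2$ on $[0,t_1]$, and by continuity the value $\Lambda_0+3$ is never reached. Appendix A now gives global existence and the higher-order bounds. We have proved:

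**Result 1.** *Let $0\le D\le5/12$. For every $\ell$ and $M$ there is $\varepsilon_0(D,\ell,M)>0$ such that, for $0<\varepsilon\le\varepsilon_0$, every solution of (2) with data of size $M$ is smooth for all time and satisfies*
$$\sup_{t\ge0}\max_y\|u\|_j\le C_j\qquad(j=1,2,\dots).$$
*Here $C_j$ depends only on $j$, $D$, $\ell$, $M$, and the initial value of $\max_y\|u\|_j$. Neither $\varepsilon_0$ nor $C_j$ depends on $\kappa$ or on the spanwise period.*

Thus the amplitude and all streamwise derivatives keep the orders assumed in deriving (1). Averaging the balance of $\|q\|^2$ over $y$ and $t$ also shows that the long-time mean of $\|q_y\|^2$ is $O(\varepsilon/\kappa)$, in agreement with the assumed spanwise scale.

### C. The saturation level for $D<5/12$

Define
$$\Lambda_*=\frac2\gamma=\frac{7}{20-48D}.$$
Fix $t_0\ge0$ and put $a_0=1+D\max_y\bar u(y,t_0)\ge1$, so that $a\le a_0$ for $t\ge t_0$.

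By (6), $2E[w^2]=-E[p]\le\sqrt P$. Hence
$$\Lambda=E[s]+3E[w^2]\le\sqrt S+\tfrac32\sqrt P,\qquad\text{and so}\qquad P+S\ge\tfrac4{13}\Lambda^2 .$$
Also $\min(\gamma,\tfrac12)\ge7\gamma/80$. For $\Lambda\ge a_0\Lambda_*$, it follows that
$$\Gamma\le-\frac{7\gamma}{80}(\Lambda-a_0\Lambda_*)(P+S)\le-\frac{\gamma}{40}(\Lambda-a_0\Lambda_*)^3 .$$

Let $\sigma>0$ and $Z(t)=\max_y\Phi-a_0\Lambda_*$. For small $\varepsilon$, whenever $Z\ge\sigma/2$ we have $\Lambda-a_0\Lambda_*\ge Z/2$ at a maximizing point. Then (16) gives, for almost every such $t$,
$$Z'\le-\frac{\varepsilon\gamma}{320}Z^3+C\varepsilon^2\le-\frac{\varepsilon\gamma}{400}Z^3 .$$
So $Z$ falls to $\sigma/2$ within a time $800/(\gamma\sigma^2\varepsilon)$ and never exceeds that value again. This proves:

**Result 2.** *Let $0\le D<5/12$ and $\sigma>0$. For data of size $M$ and $\varepsilon\le\varepsilon_0(D,\ell,M,\sigma)$,*
$$\max_y\Lambda\le a_0\Lambda_*+\sigma\qquad\text{for all }t\ge t_0+\frac{400\Lambda_*}{\sigma^2\varepsilon}.\tag{18}$$
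*In particular, since $a_0\to1$ as $t_0\to\infty$, we have $\limsup_{t\to\infty}\max_y\Lambda\le\Lambda_*+\sigma$.*

The level $\Lambda_*$ is that of the single saturated pulse. In this limit, no arrangement of pulses and radiation can sustain a higher one.

### D. The mean-square amplitude

By (9), $P=-E[ws_z]-4E[w^2p]$. The Cauchy–Schwarz inequality then gives
$$P^2\le E[w^2]\left(\sqrt X+4\sqrt J\right)^2\le\tfrac12\sqrt P\,(2X+35J),$$
so that $2X+35J\ge2P^{3/2}$.

Let $\beta=1+6D\Lambda_*$, and use the corrector
$$G_1=(4-2D)E[w^3]+\tfrac13\beta E[\Psi].$$
With $h=2|a|+12D\Lambda+\beta$, Eqs. (10)–(12) give
$$d\Lambda[F]+dG_1[K]\le hP-2P^{3/2}-\beta\langle q^2\rangle\le\frac{h^3}{27}-\beta\langle q^2\rangle .$$

The estimates (15) also hold for $G_1$. Hence $\Lambda+\varepsilon G_1$ satisfies (16) with $\Gamma$ replaced by the last expression. We average that inequality over $y$ and over a long time interval. The left side tends to zero by Result 1, while $\limsup\max_y h\le3\beta+5\sigma$ by Result 2. The long-time mean of $q^2$ is therefore at most $(3\beta+5\sigma)^3/(27\beta)+C\varepsilon$. Since $\sigma$ is arbitrary and $\bar u\to0$, we obtain:

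**Result 3.** *Let $0\le D<5/12$ and $\sigma>0$. For data of size $M$ and $\varepsilon\le\varepsilon_0(D,\ell,M,\sigma)$,*
$$u_{\rm rms}\le\frac{30-9D}{5-12D}+\sigma,\tag{19}$$
*where $u_{\rm rms}^2$ is the upper limit, as $T\to\infty$, of the average of $u^2$ over the periodic cell and $0\le t\le T$.*

## V. INSUFFICIENT SURFACE TENSION

To show that these results are sharp, we take $y$-independent data, so that $a=1$. The zero-mean cnoidal waves of period $\ell$ are
$$Q=-2k^2\left[\psi(kz)-e\right],\qquad \psi(x)=\mathrm{dn}^2(x|m),\qquad k=\frac{2\mathbf K}{\ell},\qquad e=\frac{\mathbf E}{\mathbf K}.$$
Here $0<m<1$, and $\mathbf K,\mathbf E$ are the complete elliptic integrals. The quantity $N=\|Q\|^2/2$ increases from 0 to $\infty$ with $m$ (Appendix C). The ground state is proportional to $\mathrm{dn}(kz)$, and $\Lambda(Q)=k^2(2-m-2e)$.

The energy input on such a wave is
$$g(N)=\int QF(Q)\,dz=\|Q_z\|^2\left[1-k^2\omega(m)\right],$$
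$$\omega=\frac{\int\left[\psi''^2-12D(\psi-e)\psi'^2\right]dx}{\int\psi'^2\,dx},$$
with the last integrals taken over $|x|\le\mathbf K$. The function $\omega$ is continuous and tends to 4 as $m\to0$. As $m\to1$, we have $\psi\to\mathrm{sech}^2x$ and $e\to0$, so
$$\omega\to\frac{64/21-12D\cdot64/105}{16/15}=\frac{20-48D}{7}.\tag{20}$$

Appendix C justifies the energy balance in the following form. *Suppose $\bar N(\tau)>0$ solves $\bar N'=g(\bar N)$ on a finite interval $[0,\tau_1]$. For small $\varepsilon$, the solution of (4) starting from the wave with $N=\bar N(0)$ exists for $t\le\tau_1/\varepsilon$. It stays within $O(\sqrt\varepsilon)$, in $H^1$, of a translate of the wave with $N=\bar N(\varepsilon t)$.*

Let $D>5/12$. As $m\to1$ at fixed $\ell$, we have $N\sim\frac83k^3$ and $\|Q_z\|^2\sim\frac{64}{15}k^5$, and the limit (20) is negative. Hence $g(N)$ exceeds a positive multiple of $N^{7/3}$ for large $N$. If $\bar N(0)$ is large enough, $\bar N$ becomes infinite at a finite time $\tau_*$.

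Moreover, $\mathbf K^2\omega$ is bounded above. If $\ell^2>4\sup\mathbf K^2\omega$, then $g>0$ everywhere, and the same conclusion holds for every $\bar N(0)>0$. Taking $\tau_1$ close to $\tau_*$ gives:

**Result 4.** *Let $D>5/12$. For every $\ell$ there are a fixed smooth initial profile and a number $\tau_*<\infty$ with the following property. For any $A$ and all sufficiently small $\varepsilon$, the solution of (2) attains $\langle u^2\rangle>A$ before the time $\tau_*/\varepsilon$. If $\ell$ is large enough, the initial profile can be taken arbitrarily small.*

So Result 1 fails for every $D>5/12$. The value $1120/2581\approx0.434$ simulated by FI exceeds $5/12$ by only four percent.

Finally, let $D<5/12$ and $\ell>2\pi$. The product $k^2\omega$ tends to $4\pi^2/\ell^2<1$ as $m\to0$ and to infinity as $m\to1$. Hence $g$ has a zero, at which $4\mathbf K^2\omega=\ell^2$. As $\ell\to\infty$, this forces $m\to1$, and then $\Lambda(Q)\to\Lambda_*$ by (20). As $\varepsilon\to0$, such a wave persists over any fixed interval of $\varepsilon t$. Therefore $\Lambda_*$ in (18) cannot be replaced by a smaller period-independent number, whatever waiting time of order $1/\varepsilon$ is allowed.

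## VI. SUMMARY

We have asked how much surface tension is needed for solutions of the near-critical film equation to retain their orders of magnitude for all time. By Results 1 and 4 and Eq. (3), the necessary and sufficient condition is
$$W\ge W_c=\frac{321}{2800}R+\frac{16}{1126125}R^3 .$$
At $R=10$, for example, $W_c\approx1.16$, whereas the condition $W\gg\max(R,R^3)$ reads $W\gg1000$.

For $W>W_c$, the optimal level in (18) corresponds to a soliton of height
$$\eta_*=\frac{21\,\delta}{10\,(W-W_c)} .$$
For sufficiently small $\delta$, inequality (19) gives
$$\eta_{\rm rms}\le\frac{3\,\delta}{W-W_c}.$$

The nonlinear dissipative term multiplies the saturation level by $(1-12D/5)^{-1}$, which becomes arbitrarily large near $W_c$. Equation (1) thus meets the boundedness criterion for all-time validity while containing an essential term that is absent from the general equation of FI.

The required smallness of $\delta$ may depend on the rescaled period and on the size of the data, and we have not computed it. For $W<W_c$, we have shown growth beyond every bound as $\delta\to0$; we do not assert a singularity at fixed $\delta$.

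## APPENDIX A: THE EIGENVALUE CONTROLS ALL STREAMWISE NORMS

At fixed $\varepsilon$, the $j$th $z$-derivative of the linear kernel of (2) has $L^1$ norm $O(t^{-j/4})$ as $t\to0$. The nonlinearity contains at most two $z$-derivatives of $u^2$. The usual contraction argument gives a unique smooth solution, which continues as long as $\max|u|$ stays finite. A bound on $\max_y\|q\|_1$ therefore implies global existence.

Suppose that $\Lambda$ and $a$ are bounded on $[0,t_1]$. We have $q=(w+\Psi)_z$, with $\|w\|^2=\ell\Lambda$ and $|\Psi|\le2\ell\Lambda$. Hence $\|q\|_{-1}\le C$.

We use the following principle. Let $H$ be a translation-invariant KdV integral such that $d^2H\ge0$ and $dH[F]\le C-H$ along the solution. Then (4) gives
$$H_t-\kappa H_{yy}\le\varepsilon(C-H),$$
so $H$ never exceeds the larger of $C$ and its initial maximum.

*Order zero.* The integral $H_0=\|q\|^2/2$ is convex, and
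$$dH_0[F]=a\|q_z\|^2-\|q_{zz}\|^2+3D\int q^2q_{zz}\,dz .$$
Interpolation with the $H^{-1}$ bound gives $\|q\|_1\le C\|q\|_2^{2/3}$ and $\|q\|_{L^4}\le C\|q\|_{1/4}\le C\|q\|_2^{5/12}$. The cubic term is thus $O(\|q\|_2^{11/6})$. Young's inequality yields $dH_0[F]\le C-H_0$, so $\|q\|$ is bounded.

*Order one.* For $H_1=\int(q_z^2/2+q^3)\,dz$, the bound on $\|q\|$ gives $|\int q^3dz|\le C\|q\|_1^{1/2}$ and
$$d^2H_1[f,f]=\|f_z\|^2+6\int qf^2dz\ge-C\|f\|^2 .$$
Since $\|q_z\|+\|qq_z\|\le C\|q\|_3^{1/2}$, we also have
$$dH_1[F]=\int(6qq_z-q_{zzz})(aq_z+q_{zzz}-6Dqq_z)\,dz\le C-\tfrac12\|q_{zzz}\|^2 .$$
The principle applies to $H_1$ plus a large multiple of $H_0$, and bounds $\|q\|_1$.

*Higher orders.* For $j\ge2$, the KdV equation has an integral of the form [16,17]
$$H_j=\int\left[\tfrac12(\partial_z^jq)^2+c_jq(\partial_z^{j-1}q)^2+\mathcal P_j(q,\dots,\partial_z^{j-2}q)\right]dz,$$
where $c_j$ is a constant and $\mathcal P_j$ is a polynomial. Assume inductively that $\|q\|_{j-1}$ is bounded, and let $C$ depend on that bound. Then $H_j-\frac12\|\partial_z^jq\|^2$ is bounded, and
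$$d^2H_j[f,f]\ge\|\partial_z^jf\|^2-C\|f\|_{j-1}^2\ge-C\|f\|^2,$$
$$dH_j[F]\le-\|\partial_z^{j+2}q\|^2+C(1+\|q\|_j)\|q\|_{j+2}.$$
Since $\|q\|_j\le C\|q\|_{j+2}^{1/3}$, the principle applies to $H_j$ plus a large multiple of $H_0$. This completes the induction. None of the constants involves $\varepsilon$, $\kappa$, $t_1$, or the spanwise period.

## APPENDIX B: ESTIMATES OF THE CORRECTORS

Let $\|q\|_1$ and $a$ be bounded. Then $\Lambda\le\max|q|$ is bounded, and (5) bounds $w$ in $H^1$. The relation $w_z=q-n$ then bounds $w$ in $H^2$. Hence $\rho$, $1/\rho$, and $\Psi$ are bounded in $H^3$, and $G$ and $G_1$ are bounded.

Let $\partial^{-1}$ denote the zero-mean primitive. The variations of all our quantities follow from those of $w$ through
$$\rho=\frac{\exp(2\partial^{-1}w)}{\int\exp(2\partial^{-1}w)\,dz},\qquad \Lambda=\langle w^2\rangle,\qquad \Psi=\partial^{-1}(w^2-\Lambda).\tag{B1}$$

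*First variation.* Take $f=F$, which is bounded in $H^{-3}$. By (7) and (8), $\dot\Lambda=-E[f]$ is bounded and $(\rho\dot w)_z=\rho(f+\dot\Lambda)$. The integration constant is fixed by $\langle\dot w\rangle=0$, so $\|\dot w\|_{-2}\le C$. By (B1), $\|\dot\rho\|_{-1}+\|\dot\Psi\|_{-1}\le C$. The variations
$$\int(\dot\rho w^3+3\rho w^2\dot w)\,dz,\qquad \int(\dot\rho\Psi+\rho\dot\Psi)\,dz$$
of $E[w^3]$ and $E[\Psi]$ are therefore bounded. This gives the first part of (15).

*Second variation.* Let $f$ be any smooth zero-mean function. By (8), $\ddot\Lambda$ is comparable to $\|\dot w\|^2$. By (7), $(\rho\ddot w)_z=\rho(\ddot\Lambda-2\dot w^2)$, and $\ddot w$ vanishes somewhere. Hence $\max|\ddot w|\le C\|\dot w\|^2$. From (B1) we obtain, pointwise,
$$|\dot\Lambda|+|\dot\rho|+|\dot\Psi|\le C\|\dot w\|,\qquad |\ddot\rho|+|\ddot\Psi|\le C\|\dot w\|^2 .$$
Every term in the second variations of $E[w^3]$, $E[\Psi]$, and $\Lambda E[\Psi]$ is thus $O(\|\dot w\|^2)=O(\ddot\Lambda)$. This completes the proof of (15) for both $G$ and $G_1$.

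## APPENDIX C: SLOW EVOLUTION OF CNOIDAL WAVES

We combine the energy method for cnoidal waves [18] with an explicit corrector. Here constants may depend on $\tau_1$ and on a compact neighborhood of the range of $\bar N$.

### 1. Coercivity

The wave satisfies $-Q_{zz}+3Q^2+cQ=\text{const}$, with $c=4k^2(2-m-3e)$. In terms of the nome $r\in(0,1)$, which increases with $m$, the classical series [19] are
$$Q=-\frac{16\pi^2}{\ell^2}\sum_{j\ge1}\frac{jr^j}{1-r^{2j}}\cos\frac{2\pi jz}{\ell},\qquad c=\frac{4\pi^2}{\ell^2}\left(24\sum_{j\ge1}\frac{jr^{2j}}{1-r^{2j}}-1\right).$$
Thus $N$ and $c$ have positive derivatives in $r$. We use $N$ as the parameter, so that $c_N>0$ and $\int QQ_N\,dz=1$.

Let $\mathcal L=-\partial_z^2+6Q+c$. Then
$$\mathcal LQ_z=0,\qquad \mathcal LQ_N=-c_NQ+\text{const},\tag{C1}$$
and
$$k^{-2}\mathcal L\,\mathrm{dn}=3(2-m)\,\mathrm{dn}-10\,\mathrm{dn}^3,\qquad k^{-2}\mathcal L\,\mathrm{dn}^3=6(1-m)\,\mathrm{dn}-5(2-m)\,\mathrm{dn}^3 .$$

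This $2\times2$ system has determinant $-15m^2$, so it supplies one negative and one positive eigenvalue. Their eigenfunctions, like $Q_z$, have at most two zeros per period. By Sturm's oscillation theorem, only the three lowest periodic eigenfunctions have that property. Hence $\mathcal L$ has exactly one negative eigenvalue, and its kernel is spanned by $Q_z$.

By (C1), $\int Q_N\mathcal LQ_N\,dz=-c_N<0$, and any $v$ orthogonal to $1$ and $Q$ is $\mathcal L$-orthogonal to $Q_N$. The form is therefore nonnegative on such $v$ and vanishes only on the kernel. By compactness,
$$\int v\mathcal Lv\,dz\ge C^{-1}\|v\|_1^2\qquad\text{for }v\perp1,\,Q,\,Q_z.\tag{C2}$$

### 2. The error estimate

While the solution is near the family of waves, the implicit function theorem lets us write
$$q(z+\xi(t),t)=Q+v,\qquad \int vQ_z\,dz=0,$$
where $Q$ is the wave with $N=\|q\|^2/2$. Then $\langle v\rangle=0$, $\int Qv\,dz=-\|v\|^2/2$, and
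$$v_t=(\mathcal Lv+3v^2)_z+(\xi'-c)(Q_z+v_z)+\varepsilon F(Q+v)-N'Q_N .$$

Assume that $\|v\|_1$ is below a small fixed number. The energy balance and the differentiated orthogonality condition give
$$N'=\varepsilon\left[g(N)+O(\|v\|_1+\|v\|_2^2)\right],\qquad |\xi'-c|\le C(\|v\|_1+\varepsilon+|N'|).\tag{C3}$$

The excess energy
$$U=H_1(q)-H_1(Q)=\int\left(\tfrac12v\mathcal Lv+v^3\right)dz$$
is comparable to $\|v\|_1^2$ by (C2), since the component of $v$ along $Q$ is quadratic. Using $dH_1(Q)/dN=-c$, we find
$$U'=\varepsilon\int(\mathcal Lv+3v^2)F(Q+v)\,dz\le\varepsilon\int F(Q)\mathcal Lv\,dz-\frac\varepsilon2\|v_{zzz}\|^2+C\varepsilon\|v\|_1^2 .$$

To remove the term linear in $v$, put $\chi=\partial^{-1}[F(Q)-gQ_N]$. The definition of $g$ gives $\int\chi Q_z\,dz=0$, and (C1) gives $\int Q_N\mathcal Lv\,dz=c_N\|v\|^2/2$. The equation for $v$ and (C3) then yield
$$\frac{d}{dt}\int\chi v\,dz=-\int F(Q)\mathcal Lv\,dz+O\left(\|v\|_1^2+\varepsilon+\varepsilon\|v\|_2^2\right).$$

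For small $\varepsilon$, the quantity $\tilde U=U+\varepsilon\int\chi v\,dz+\varepsilon$ is comparable to $\|v\|_1^2+\varepsilon$, and
$$\tilde U'+\frac\varepsilon4\|v_{zzz}\|^2\le C\varepsilon\tilde U,\qquad \tilde U(0)=\varepsilon .$$
For $t\le\tau_1/\varepsilon$, Gronwall's inequality gives
$$\|v\|_1^2+\varepsilon\int_0^t\|v\|_3^2\,dt'\le C\varepsilon .$$
Inserting this into (C3) and applying Gronwall's inequality again gives $N(t)=\bar N(\varepsilon t)+O(\sqrt\varepsilon)$. For small $\varepsilon$, these bounds keep $v$ and $N$ strictly inside the assumed neighborhoods. The solution therefore continues to $t=\tau_1/\varepsilon$, which proves the statement used in section V.
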